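\documentclass[reqno,a4paper,12pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Classification of involutive two-valued groups]{A short proof of the classification of involutive commutative two-valued groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buchstaber, Gaifullin and Veselov proved that the finitely generated involutive commutative two-valued groups form three series, and found all isomorphisms between the members of these series. A short self-contained proof of their theorem is given. It is carried out in the integral group ring, where the central step rests on d'Alembert's formula for the discrete wave equation. No cohomology is needed.
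\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In a two-valued group the product of two elements is an unordered pair of elements, which may coincide. The survey~\cite{Buc06} describes the general theory and its origins in topology. The class considered here was singled out by Buchstaber and Veselov~\cite{BV19} in their study of the Conway topograph. Multisets are written in square brackets.

\begin{defin}
An \textit{involutive commutative two-valued group} is a set~$X$ with an element~$e$ and an operation~$*$, whose values are two-element multisets in~$X$, such that for all $x,y,z\in X$
\begin{itemize}
\item $x*y=y*x$, and the four-element multisets $(x*y)*z$ and $x*(y*z)$ are equal;
\item $e*x=[x,x]$;
\item $e\in x*y$ if and only if $x=y$.
\end{itemize}
It is \textit{finitely generated} if some finite subset lies in no proper subset closed under~$*$.
\end{defin}

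\begin{constr}[Coset groups]
Let $\iota$ be an automorphism of an abelian group~$G$ with $\iota^2=\mathrm{id}$, and let $\pi\colon G\to G/\iota$ be the map onto the set of orbits. Put
$$
\pi(g)*\pi(h)=\bigl[\pi(gh),\pi(g\iota(h))\bigr].
$$
This makes $G/\iota$ an involutive commutative two-valued group whenever $g^{-1}\in\{g,\iota(g)\}$ for all~$g$.
\end{constr}

We write ordinary groups multiplicatively and denote the cyclic group of order $d\le\infty$ by~$C_d$. A \textit{Boolean group} is a group of exponent at most~$2$, regarded also as a vector space over~$\F_2$. The classification involves the following examples.

\subsection*{1. Principal series}
For an abelian group~$A$ let $X_A^{\ba}=A/\iota_{\ba}$, where $\iota_{\ba}(g)=g^{-1}$. When $A=C_{d_1}\times\cdots\times C_{d_k}$, we also write $X^{\ba}_{d_1,\ldots,d_k}$.

\subsection*{2. Unipotent series}
Let $X_n^{\bu}=(C_2^n\times C_2^n)/\iota_{\bu}$, where $\iota_{\bu}(g,h)=(g,gh)$.

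\subsection*{3. Special series}
These examples come from a construction of Buchstaber and Rees~\cite{BR97}. The set $Y_n=C_2^n\sqcup\{s\}$ has identity~$e$, and for distinct $x,y\in C_2^n\setminus\{e\}$
$$
x*y=[xy,xy],\qquad x*x=[e,s],\qquad s*x=[x,x],\qquad s*s=[e,e].
$$
Associativity holds because the linearly independent elements $(2,2)$, $(2,-2)$ and $(2x,0)$ of the ring $\Z[C_2^n]\times\Z$ multiply in the same way as $e$, $s$ and~$x$.

\subsection*{4. Products with a Boolean group}
If $W$ is Boolean, then $X\times W$ is a two-valued group with $(x,w)*(x',w')=(x*x',ww')$. In particular, $(G/\iota)\times W=(G\times W)/(\iota\times\mathrm{id})$.

\begin{theorem}[{Buchstaber, Gaifullin, Veselov~\cite[Theorem~1.10]{BGV}}]\label{thm_main}
Up to isomorphism, any finitely generated involutive commutative two-valued group occurs in the following list:
\begin{enumerate}
\item $X^{\ba}_{d_1,\ldots,d_k}$ with $2\le d_i\le\infty$ and $d_1|d_2|\cdots|d_k$;
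\item $X_n^{\bu}\times C_2^m$ with $n\ge1$, $m\ge0$;
\item $Y_n\times C_2^m$ with $n\ge1$, $m\ge0$.
\end{enumerate}
The pairs of isomorphic entries are exactly those given by
\begin{equation}\label{eq_iso}
X^{\ba}_{C_2^m\times C_4}\cong X_1^{\bu}\times C_2^m\cong Y_1\times C_2^m,\qquad
X^{\ba}_{C_2^m\times C_4^2}\cong X_2^{\bu}\times C_2^m\qquad(m\ge0).
\end{equation}
\end{theorem}

The original proof occupies Sections 2--12 of~\cite{BGV}. It splits off Boolean direct factors and then treats three cases, by a long verification of a group law, by a computation with quasi-cocycles, and by a study of special triples. We keep these three cases and the notion of a special pair.

The other close predecessor is the 2008 paper of Chalcraft and Fryers~\cite{CF} on \textit{Kummer structures}. Their axioms include a refined form of associativity and the requirement that squaring be a homomorphism, which excludes~$Y_n$ for $n\ge2$. They show that every such structure is a quotient either of an abelian group by inversion or of a Boolean group by an involution. In Section~\ref{sec_strings} we use their \textit{strings} and their definition of the group law on strings. The check of the identity and the inverse, and the recovery of~$A$ from~$X^{\ba}_A$ in Section~\ref{sec_end}, are also theirs. They establish the existence and associativity of the law by colouring diamond grids and analysing cases.

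The simplification offered here comes from working in the group ring, where one can subtract. The existence of the law on strings then follows from d'Alembert's formula and the absence of elements of square zero. Its associativity follows because a bounded arithmetic progression is constant. In the case of exponent~$4$, one term of a single product determines coordinates on the whole two-valued group, which makes quasi-cocycles unnecessary. The special case needs only a comparison of squares in a triple product. No result of~\cite{BGV} or~\cite{CF} is assumed, and the only outside fact used is the structure theorem for finitely generated abelian groups.

Section~\ref{sec_ring} contains the basic identities. The three cases are handled in Sections~\ref{sec_special}, \ref{sec_strings} and~\ref{sec_four}, and the proof of Theorem~\ref{thm_main} is completed in Section~\ref{sec_end}.

\section{The group ring and special pairs}\label{sec_ring}

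From now on $X$ is an involutive commutative two-valued group. Its \textit{group ring} $\Z[X]$ is the free abelian group on~$X$ with the commutative associative multiplication
$$
xy=z+z',\qquad\text{where } x*y=[z,z'].
$$
Note that $ex=2x$. We compare elements of~$\Z[X]$ coefficientwise and identify the non-negative ones with multisets. For $P\ge0$ we write $z\in P$, and call $z$ a \textit{term} of~$P$, if $z$ has positive coefficient in~$P$. The \textit{square} of $x\in X$ is the element $\hat x\in X$ defined by
$$
x^2=e+\hat x .
$$
(Here $x^2$ is computed in the ring; in~\cite{BGV} this symbol denotes our~$\hat x$.)

Involutivity has two immediate consequences. First, $z\in xy$ if and only if $e\in xyz$. So \textit{the relation $z\in xy$ is symmetric in $x,y,z$}, which we use without comment. Second,
\begin{equation}\label{eq_reduced}
P^2=0\ \Longrightarrow\ P=0\qquad(P\in\Z[X]),
\end{equation}
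since the coefficient of~$e$ in $\bigl(\sum\lambda_xx\bigr)^2$ is at least $\sum\lambda_x^2$.

Put $V=\{v\in X\mid \hat v=e\}$. The two lemmas below gather facts that appear in~\cite{BGV} and, for Kummer structures, in~\cite{CF}.

\begin{lem}\label{lem_V}
For $v\in V$ and $x\in X$ we have $vx=2(v\cdot x)$ for an element $v\cdot x\in X$ with the same square as~$x$. The operation~$\cdot$ makes $V$ a Boolean group acting on~$X$, and $(v\cdot x)y=v\cdot(xy)$. The stabilizer of~$x$ is $V\cap\{e,\hat x\}$.
\end{lem}

\begin{proof}
If $z\in vx$, then $x\in vz$, so $vx\le v^2z=4z$ and $vx=2z$. Squaring gives $x^2=z^2$. The statements about the action hold because $v$ acts on~$\Z[X]$ as multiplication by~$v/2$. Finally, $x\in vx$ is equivalent to $v\in x^2$.
\end{proof}

\begin{defin}
A pair $x,y\in X\setminus V$ is \textit{special} if $xy=2z$ for some $z\in X$. We call $X$ \textit{special} if it has such a pair.
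\end{defin}

\begin{lem}\label{lem_pair}
Let $xy=z+z'$. If the pair $x,y$ is special, then $\hat x=\hat y=\hat z\in V\setminus\{e\}$. Otherwise
\begin{equation}\label{eq_pair}
zz'=\hat x+\hat y,\qquad \hat x\hat y=\hat z+\hat z'.
\end{equation}
\end{lem}

\begin{proof}
Expanding $x^2y^2=(z+z')^2$ gives
\begin{equation}\label{eq_expand}
2\hat x+2\hat y+\hat x\hat y=2zz'+\hat z+\hat z'.
\end{equation}
Suppose the pair is special. Then $x^2\le xyz=2e+2\hat z$ and $\hat x\ne e$, so $\hat x=\hat z$. Likewise $\hat y=\hat z$. Now \eqref{eq_expand} reads $\hat z^2=2e$, that is, $\hat z\in V$.

For other pairs it suffices, by~\eqref{eq_expand}, to prove that $zz'=\hat x+\hat y$. If $x$ or~$y$ is in~$V$, this follows from Lemma~\ref{lem_V}. So let $z\ne z'$, that is, $e\notin zz'$. From
$$
e\in y^2\le(xz)(xz')=2zz'+\hat xzz'
$$
we get $\hat x\in zz'$, and similarly $\hat y\in zz'$. This settles the case $\hat x\ne\hat y$. If $\hat x=\hat y$, then $e\in\hat x\hat y$, so $z$ or~$z'$ lies in~$V$ by~\eqref{eq_expand}. Then the two terms of~$zz'$ are equal, and $zz'=2\hat x$.
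\end{proof}

\section{Special two-valued groups}\label{sec_special}

\begin{theorem}\label{thm_special}
If $X$ is special and finitely generated, then $X\cong Y_n\times C_2^m$ for some $n\ge1$ and $m\ge0$.
\end{theorem}

Fix a special pair with $xy=2z$, and let $s\in V\setminus\{e\}$ be the common square of $x$, $y$ and~$z$.

\begin{lem}
Every square in~$X$ equals $e$ or~$s$.
\end{lem}

\begin{proof}
Suppose $\hat q\notin\{e,s\}$. Then $q$ does not form a special pair with $x$, $y$ or~$z$. By~\eqref{eq_pair}, all terms of $qx$, $qy$ and~$qz$ have square $s\cdot\hat q$, which again lies outside $\{e,s\}$. Applying this twice, we see that the terms of $(qx)y$ have square~$\hat q$. As $qxy=2qz$, it follows that $s\cdot\hat q=\hat q$. By Lemma~\ref{lem_V} this means $\hat q^2=e+s$; in particular, $\hat q\notin V$.

Take $a\in qx$, so that $\hat a=\hat q$ and $qa=x+v$ for some $v\in X$. The pair $q,a$ is not special, since $\hat q\notin V$. So \eqref{eq_pair} gives $s+\hat v=\hat q^2=e+s$ and $xv=2\hat q$. Hence $v\in V$ and $x=v\cdot\hat q$. In the same way $y=w\cdot\hat q$ with $w\in V$. But then $xy=(v\cdot w)\cdot(e+s)$ has two different terms, a contradiction.
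\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_special}]
In any product $pq=r+r'$ we have $r'\in\{r,s\cdot r\}$. Indeed, if $r\ne r'$, then $p,q\notin V$, so $\hat p=\hat q=s$, and \eqref{eq_pair} gives $rr'=2s$. Therefore the multiplication descends to a single-valued operation on the set~$B$ of orbits of $\langle s\rangle=\{e,s\}$ in~$X$. With this operation $B$ is a finitely generated Boolean group.

Write $V=\langle s\rangle\times W$. Then $W$ embeds in~$B$, so $B=C\times W$ for some subgroup~$C$. Let $Y\subseteq X$ be the preimage of~$C$. It is closed under multiplication, and $Y\cap V=\{e,s\}$. Each element of $Y\setminus V$ has square~$s$ and is therefore fixed by~$s$. So these elements correspond bijectively to the non-identity elements of~$C$, and $Y$ has the multiplication table of~$Y_n$, where $n=\dim C$. Every $W$-orbit in~$X$ is free and meets~$Y$ exactly once, because the same is true of $B$ and~$C$. Thus $(p,w)\mapsto w\cdot p$ is an isomorphism $Y\times W\to X$. Finally, $n\ge1$ since $X\ne V$.
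\end{proof}

\section{Non-special two-valued groups with a square outside $V$}\label{sec_strings}

In this section $X$ is non-special, so \eqref{eq_pair} holds for all pairs, and $t\in X$ is a fixed element with $\hat t\notin V$.

\begin{theorem}\label{thm_strings}
Under these assumptions $X\cong X_A^{\ba}$ for an abelian group~$A$.
\end{theorem}

For $u\in X$, a \textit{$u$-string}~\cite{CF} is a sequence $a=(a_n)_{n\in\Z}$ in~$X$ such that
$$
ua_n=a_{n-1}+a_{n+1}\qquad\text{for all } n.
$$
Since $a_{n+1}\in ua_n$ is equivalent to $a_n\in ua_{n+1}$, any $a_0\in X$ and $a_1\in ua_0$ extend to exactly one $u$-string. Hence every element of~$X$ is the zeroth entry of some $u$-string~$a$. The only other $u$-string with this zeroth entry is the reversed one, $\bar a_n=a_{-n}$, which may equal~$a$.

The group~$A$ will be the set of $t$-strings. Below, constant sequences count as having period~$2$. We shall use repeatedly that a non-zero difference $x-y\in\Z[X]$ determines $x$ and~$y$.

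\begin{lem}\label{lem_period}
\textnormal{(a)} If $a$ is a $t$-string, then $(\hat a_n)$, $(a_{2n})$ and $(a_{2n+1})$ are $\hat t$-strings.

\textnormal{(b)} No $\hat t$-string has period~$2$.

\textnormal{(c)} If $a$ and~$b$ are $t$-strings and $a_n-b_n$ has period~$2$, then $a=b$.
\end{lem}

\begin{proof}
(a) Use \eqref{eq_pair} and the equality $\hat ta_n=t^2a_n-2a_n=a_{n-2}+a_{n+2}$.

(b) Otherwise $\hat tx=2y$ and $\hat ty=2x$ for some $x,y\in X$. There are no special pairs, so $x,y\in V$. Then $\hat t=x\cdot y\in V$, which is false.

(c) If $a_k\ne b_k$, then $a_{k+2j}=a_k$ for all~$j$, contrary to (a) and~(b).
\end{proof}

\begin{propos}\label{prop_wave}
For any $t$-strings $a$ and~$b$ there are unique $t$-strings $p$ and~$q$ such that
\begin{equation}\label{eq_wave}
a_nb_m=p_{n+m}+q_{n-m}\qquad\text{for all } n,m\in\Z.
\end{equation}
\end{propos}

\begin{proof}
Throughout the proof $k=n+m$ and $l=n-m$, so $(k,l)$ runs over all pairs of integers of equal parity. If $p',q'$ is a second solution, then $p_k-p'_k=q'_l-q_l$ has period~$2$ in~$k$. So uniqueness follows from Lemma~\ref{lem_period}(c). We prove existence in three steps.

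\smallskip
\textit{Step 1: a solution in non-negative elements of~$\Z[X]$.}
Put $M(k,l)=a_nb_m$. Computing $(ta_n)b_m=a_n(tb_m)$, we obtain the discrete wave equation
\begin{equation}\label{eq_M}
tM(k,l)=M(k+1,l+1)+M(k-1,l-1)=M(k+1,l-1)+M(k-1,l+1).
\end{equation}
It shows that $M(k,l+2)-M(k,l)$ does not depend on~$k$. Let $q_l$ be the coefficientwise minimum of $M(k,l)$ over all~$k$ of the same parity as~$l$. Then $p_k=M(k,l)-q_l$ does not depend on~$l$. So \eqref{eq_wave} holds with $p_k,q_l\ge0$.

\smallskip
\textit{Step 2: $p_k$ and~$q_l$ lie in~$X$.}
Together they have two terms, so we must show that neither is zero. If some $q_l=0$, then $p_k$ has two terms for all $k$ of that parity, and so $q$ vanishes on the whole parity class. On this class $a_nb_m=a_{n+1}b_{m-1}$. Similarly, if some $p_k=0$, then $a_nb_m=a_{n+1}b_{m+1}$ on a whole parity class. In either case the first identity in~\eqref{eq_pair} gives
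$$
\hat a_{n+1}-\hat a_n=\hat b_m-\hat b_{m\mp1}
$$
whenever $n+m$ has the given parity. Thus the differences $\hat a_{n+1}-\hat a_n$ have period~$2$. If they all vanish, then $(\hat a_n)$ is constant. If one of them does not, it determines $\hat a_n$ and~$\hat a_{n+1}$, so $(\hat a_n)$ has period~$2$. Both conclusions contradict Lemma~\ref{lem_period}.

\smallskip
\textit{Step 3: $p$ and~$q$ are $t$-strings.}
By~\eqref{eq_M},
$$
r_k:=tp_k-p_{k-1}-p_{k+1}=-(tq_l-q_{l-1}-q_{l+1}).
$$
So $r$ has period~$2$, and we need to prove that $r=0$. Substituting each of these two expressions for~$r$, we find
\begin{equation}\label{eq_S}
S_k:=tr_k+r_{k-1}+r_{k+1}=\hat tp_k-p_{k-2}-p_{k+2}=-(\hat tq_l-q_{l-2}-q_{l+2}).
\end{equation}
On the other hand, $p_kq_l=\hat a_n+\hat b_m$ by~\eqref{eq_pair}, and hence
$$
\hat tp_kq_l=(\hat a_{n-1}+\hat b_{m-1})+(\hat a_{n+1}+\hat b_{m+1})=(p_{k-2}+p_{k+2})q_l .
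$$
That is, $S_kq_l=0$ for every $l$ of the same parity as~$k$. The last expression in~\eqref{eq_S} now gives $S_k^2=0$, so $S_k=0$ by~\eqref{eq_reduced}. Consequently $(p_{2j})$ and $(p_{2j+1})$ are $\hat t$-strings. Also $tr_k=-2r_{k+1}$, whence $t^2r_k=4r_k$ and $\hat tr_k=2r_k$.

Suppose $r_k\ne0$. If a term cancels in $tp_k-(p_{k-1}+p_{k+1})$, then $r_k=x-y$ with distinct $x,y\in X$. Now $\hat tx+2y=\hat ty+2x$ forces $\hat tx=2x$, which gives a constant $\hat t$-string. If nothing cancels, then the negative part of~$r_k$ has two terms. Since $r_{k+2j}=r_k$, it equals $p_{k+2j-1}+p_{k+2j+1}$ for every~$j$. So the $\hat t$-string $(p_{k+2j+1})_j$ has period~$2$. Both cases contradict Lemma~\ref{lem_period}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_strings}]
On the set $A$ of $t$-strings define $a\circ b=p$, with $p$ as in~\eqref{eq_wave}. By uniqueness, $a\circ b=b\circ a$ and $q=a\circ\bar b$.

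Let $\varepsilon$ be the only $t$-string with $\varepsilon_0=e$. Taking $b=\varepsilon$ and $m=0$ in~\eqref{eq_wave} gives $a\circ\varepsilon=a$. Taking $b=\bar a$ and $m=-n$ gives $e\in a_n^2=(a\circ\bar a)_0+q_{2n}$ for all~$n$. The sequence $(q_{2n})$ is not constant, so $(a\circ\bar a)_0=e$, that is, $a\circ\bar a=\varepsilon$.

To prove associativity, put $D_k=((a\circ b)\circ c)_k-(a\circ(b\circ c))_k\in\Z[X]$. Expanding $(a_nb_m)c_j=a_n(b_mc_j)$ by~\eqref{eq_wave}, we get
$$
D_{n+m+j}=F_{n+m-j}+G_{n-m+j}+H_{n-m-j}
$$
for some sequences $F,G,H$ in~$\Z[X]$. Take successive differences in $(n,m,j)$ along the vectors $(1,1,0)$ and $(1,0,1)$. The first kills $G$ and~$H$, and the second kills~$F$. Hence $D_{k+4}-2D_{k+2}+D_k=0$, so $(D_{k+2i})_i$ is an arithmetic progression. Its coefficients are bounded, so it is constant. By Lemma~\ref{lem_period}(c), $D=0$.

Thus $A$ is an abelian group with $a^{-1}=\bar a$. The map $a\mapsto a_0$ induces a bijection $A/\iota_{\ba}\to X$. It is an isomorphism because $a_0b_0=(a\circ b)_0+(a\circ\bar b)_0$.
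\end{proof}

\section{Non-special two-valued groups with all squares in $V$}\label{sec_four}

Now let $X$ be finitely generated and non-special, with $\hat x\in V$ for all $x\in X$. If $xy=z+z'$, then \eqref{eq_pair} gives $\hat z+\hat z'=2(\hat x\cdot\hat y)$ and $z'\in\hat yz$. So for every $z\in xy$
\begin{equation}\label{eq_four}
\hat z=\hat x\cdot\hat y,\qquad xy=z+\hat y\cdot z=z+\hat x\cdot z .
\end{equation}
Hence the squares form a subgroup $U\subseteq V$. It is generated by the squares of generators of~$X$, so $n=\dim U$ is finite. If $\hat x=\hat y$, then $z\in V$ and $y=z\cdot x$. Thus two elements have the same square if and only if they lie in one $V$-orbit.

\begin{theorem}\label{thm_four}
Write $V=U\times W$. Then $X\cong X^{\ba}_{C_4^n\times W}$ or $X\cong X_n^{\bu}\times W$. If $n\le2$, both isomorphisms hold.
\end{theorem}

\begin{lem}\label{lem_orbit}
Suppose that $\hat x_1,\ldots,\hat x_k$, where $k\ge1$, are linearly independent in~$U$, and let $H$ be their span. Then the terms of $x_1\cdots x_k$ are distinct and form a single $H$-orbit.
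\end{lem}

\begin{proof}
The product has $2^{k-1}$ terms. It is $H$-invariant, since $\hat x_i$ fixes~$x_i$. The square of each term is a non-identity element of~$H$, so its $H$-orbit has $2^{k-1}$ elements by Lemma~\ref{lem_V}.
\end{proof}

Choose $x_1,\ldots,x_n\in X$ whose squares $u_1,\ldots,u_n$ form a basis of~$U$. For a subset $I$ of $N=\{1,\ldots,n\}$ let $u_I\in U$ be the product of the~$u_i$ with $i\in I$. Let $P_I=\prod_{i\in I}x_i\in\Z[X]$, a factor $P_\varnothing$ being omitted wherever it occurs. We abbreviate a union of disjoint sets $K\cup L$ to~$KL$.

Put $y_\varnothing=e$. If $n\ge1$, choose a term $\omega\in P_N$. Since $P_N=P_IP_{N\setminus I}$ has no repeated terms, for each $I\ne\varnothing$ there is a unique element $y_I$ such that
$$
y_I\in P_I\qquad\text{and}\qquad\omega\in y_IP_{N\setminus I}.
$$
Its square is~$u_I$.

\begin{lem}\label{lem_disjoint}
If $I$ and~$J$ are disjoint, then $y_{IJ}\in y_Iy_J$.
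\end{lem}

\begin{proof}
We may assume $I,J\ne\varnothing$. Let $K=N\setminus IJ$. As $\omega\in y_IP_JP_K$, we have $\omega\in y_IyP_K$ for some $y\in P_J$. Then $\omega\in yP_{N\setminus J}$, so $y=y_J$. Hence $\omega\in zP_K$ for some $z\in y_Iy_J\le P_{IJ}$, and $z=y_{IJ}$ by uniqueness.
\end{proof}

\begin{lem}\label{lem_c}
There is $c\in\{0,1\}$ such that
\begin{equation}\label{eq_c}
u_L^c\cdot y_{KM}\in y_{KL}\,y_{LM}
\end{equation}
for all pairwise disjoint $K,L,M\subseteq N$. If $n\le2$, both values of~$c$ have this property. If $n\ge3$, only one does.
\end{lem}

\begin{proof}
If one of the three sets is empty, then \eqref{eq_c} holds for both values of~$c$, by Lemma~\ref{lem_disjoint} and~\eqref{eq_four}. This covers the case $n\le2$.

Let $K,L,M$ be non-empty. The terms of $y_{KL}y_{LM}\le y_Ky_My_L^2=y_Ky_M(e+u_L)$ lie in the orbit of~$y_{KM}$ under $\langle u_K,u_L,u_M\rangle$. This orbit has four elements. It splits into two orbits of $\langle u_{KL},u_{LM}\rangle$, interchanged by~$u_L$, and $y_{KL}y_{LM}$ is one of them by Lemma~\ref{lem_orbit}. So \eqref{eq_c} holds for exactly one value $c=c(K,L,M)$. This value is~$0$ if and only if $e\in y_{KL}y_{LM}y_{KM}$, so it is symmetric in $K,L,M$.

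Let $D$ be non-empty and disjoint from $K,L,M$. By Lemma~\ref{lem_disjoint}, both
$$
u_L^{c(K,L,M)}\cdot y_{DKM}\qquad\text{and}\qquad u_L^{c(DK,L,M)}\cdot y_{DKM}
$$
are terms of $y_Dy_{KL}y_{LM}$, which is a single orbit of $\langle u_D,u_{KL},u_{LM}\rangle$. This subgroup contains the stabilizer $\{e,u_{DKM}\}$ of~$y_{DKM}$ and does not contain~$u_L$. Therefore
$$
c(DK,L,M)=c(K,L,M).
$$
Using this and the symmetry, we can shrink $K,L,M$ to singletons without changing~$c$. We can also replace any one singleton by a new one, since $c(K,L,M)=c(DK,L,M)=c(D,L,M)$. Hence $c$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_four}]
Take $c$ as in Lemma~\ref{lem_c}. Let $G$ be the abelian group obtained from~$V$ by adjoining $g_1,\ldots,g_n$ with $g_i^2=u_i^c$. Its elements are uniquely written as $vg_I$, where $v\in V$ and $g_I=\prod_{i\in I}g_i$, and we have $g_Ig_J=u_{I\cap J}^c\,g_{I\sd J}$. Let $\iota$ be the automorphism that fixes~$V$ and sends $g_i$ to~$u_ig_i$.

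Define $f\colon G\to X$ by $f(vg_I)=v\cdot y_I$. The elements $y_I$ represent all $V$-orbits, each once, and have stabilizers $\{e,u_I\}$. So $f$ is surjective and its fibres are the orbits of~$\iota$. By \eqref{eq_c} and~\eqref{eq_four},
$$
f(g)f(h)=f(gh)+f(g\iota(h))\qquad(g,h\in G).
$$
Thus $X\cong G/\iota$. If $c=1$, then $G=C_4^n\times W$ and $\iota$ is the inversion. If $c=0$, then $G=\langle g_1,\ldots,g_n\rangle\times U\times W$ is Boolean and $\iota=\iota_{\bu}\times\mathrm{id}$.
\end{proof}

\section{Completion of the proof}\label{sec_end}

Let $X$ be finitely generated. If it is special, Theorem~\ref{thm_special} applies. Otherwise Theorems~\ref{thm_strings} and~\ref{thm_four} present it as a coset group $G/\iota$ of the principal or unipotent type. The preimage of a finite generating set of~$X$ generates an $\iota$-invariant subgroup of~$G$ which maps onto~$X$, and so equals~$G$. Hence $G$ is finitely generated, and $X$ occurs in the list of Theorem~\ref{thm_main}.

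It remains to compare the entries of the list. The multiplication tables show that $Y_1\cong X^{\ba}_{C_4}$, so $Y_1\times C_2^m\cong X^{\ba}_{C_2^m\times C_4}$. The other entries fall into three classes, each defined by an isomorphism-invariant property.

\smallskip
1. \textit{Special groups.} The groups $Y_n\times C_2^m$ with $n\ge2$ are special, and their cardinality $2^m(2^n+1)$ determines $n$ and~$m$. No coset group is special. Indeed, if $\pi(gh)=\pi(g\iota(h))$, then $\iota$ fixes $g$ or~$h$, say~$g$. The two terms of $\pi(g)^2$ are then equal, so $\pi(g)\in V$.

\smallskip
2. \textit{Non-special groups with a square outside~$V$.} These are the groups $X_A^{\ba}$ in which $A$ does not satisfy the identity $g^4=e$. Take any $t=\pi(\tau)$ with $\hat t\notin V$, and assign to $g\in A$ the $t$-string $\bigl(\pi(g\tau^n)\bigr)_n$. Every $t$-string arises in this way, since it is determined by its entries with indices $0$ and~$1$. The equality
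$$
\pi(g\tau^n)\,\pi(h\tau^m)=\pi(gh\tau^{n+m})+\pi(gh^{-1}\tau^{n-m})
$$
shows that the assignment is a homomorphism, and its kernel is clearly trivial. So $A$ is isomorphic to the group of $t$-strings for every such~$t$. Hence $X_A^{\ba}$ determines~$A$, and with it $d_1,\ldots,d_k$.

\smallskip
3. \textit{Non-special groups with all squares in~$V$.} These are $X^{\ba}_{C_4^n\times C_2^m}$ and $X_n^{\bu}\times C_2^m$. In both, $\dim U=n$ and $\dim V=n+m$, so $n$ and~$m$ are invariants. For $n\le2$ the two groups are isomorphic by Theorem~\ref{thm_four}, which gives the remaining isomorphisms in~\eqref{eq_iso}.

For $n\ge3$ we compare the values of~$c$ in Lemma~\ref{lem_c}. In $X_n^{\bu}\times C_2^m$, take a basis $b_1,\ldots,b_n$ of the first factor~$C_2^n$ of the covering group, and choose $x_i=\pi(b_i)$ and $\omega=\pi(b_1\cdots b_n)$. Then $y_I=\pi\bigl(\prod_{i\in I}b_i\bigr)$, so $c=0$. In $X^{\ba}_{C_4^n\times C_2^m}$, consider an arbitrary choice of the $x_i$ and~$\omega$. Write $x_i=\pi(a_i)$ and invert some of the~$a_i$ so that $\omega=\pi(a_1\cdots a_n)$. Then $y_I=\pi(a_I)$, where $a_I=\prod_{i\in I}a_i$, and the equality $a_{KL}a_{LM}=a_L^2a_{KM}$ gives $c=1$. An isomorphism would carry the first choice to a choice with $c=0$ in the second group, so none exists.

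\smallskip
This completes the proof of Theorem~\ref{thm_main}.\qed

\section{Concluding remarks}

The argument also shows that a group which is not finitely generated belongs to one of the three series, with arbitrary abelian and Boolean groups allowed, as in~\cite[Section~13]{BGV}. Only the choice of the elements~$y_I$ needs a change. If the basis of~$U$ is infinite, we let $I$ run over its finite subsets. Each $y_I$ has finitely many possible values, and any finite collection of the conditions $y_{IJ}\in y_Iy_J$ can be satisfied by Lemma~\ref{lem_disjoint}. By compactness they can all be satisfied, and the proofs of Lemma~\ref{lem_c} and Theorem~\ref{thm_four} use nothing more.

Gaifullin~\cite{Gai24} has proved that involutive two-valued groups are always commutative. By his theorem, the commutativity assumption can be removed from Theorem~\ref{thm_main}.

\begin{thebibliography}{9}

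\bibitem{Buc06}
V.\,M.~Buchstaber, \textit{$n$-valued groups: theory and applications}, Mosc. Math. J. \textbf{6}:1 (2006), 57--84.

\bibitem{BGV}
V.\,M.~Buchstaber, A.\,A.~Gaifullin, A.\,P.~Veselov, \textit{Classification of involutive commutative two-valued groups}, Russian Math. Surveys \textbf{77}:4 (2022), 651--727; arXiv:2302.05909.

\bibitem{BR97}
V.\,M.~Buchstaber, E.\,G.~Rees, \textit{Multivalued groups, their representations and Hopf algebras}, Transform. Groups \textbf{2}:4 (1997), 325--349.

\bibitem{BV19}
V.\,M.~Buchstaber, A.\,P.~Veselov, \textit{Conway topograph, $PGL_2(\Z)$-dynamics and two-valued groups}, Russian Math. Surveys \textbf{74}:3 (2019), 387--430.

\bibitem{CF}
A.~Chalcraft, M.~Fryers, \textit{Kummer structures}, arXiv:0806.0409 (2008).

\bibitem{Gai24}
A.\,A.~Gaifullin, \textit{Commutativity of involutive two-valued groups}, Russian Math. Surveys \textbf{79}:2 (2024), 363--365; arXiv:2401.15191.

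\end{thebibliography}

\end{document}
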